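\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\cH{\mathcal{H}}
\def\one{\mathbf{1}}
\def\x{\times}
\def\Emb{\mathrm{Emb}}
\def\Conf{\mathrm{Conf}}
\def\Map{\mathrm{Map}}
\def\Gr{\mathrm{Gr}}
\def\Br{\mathrm{Br}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\br}{br}
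\DeclareMathOperator{\im}{im}

\title{Joined pure braids, Haefliger links, and the image of graphing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the graphing map from homotopy groups of spaces of long links to isotopy classes of higher-dimensional links, in codimension $q\geq 3$ and with no restriction on the degree. For even $q$, and after inverting $6$, we determine its image on families of $1$-dimensional links. A link is the graph of such a family exactly when it can be obtained by joining strands of a pure braid. These links form an explicit direct sum of unstable homotopy groups of spheres, and no nontrivial knot is among them. In every codimension, joined braids split an infinite product of looped spheres off the space of long links once $6$ is inverted. Modulo knots, they have finite index among all isotopy classes. For each prime $\ell$, the $\ell$-primary part of the quotient is killed by $\ell^{2q+9}$, whatever the dimension and the number of components, and linear growth of this exponent in $q$ is unavoidable.
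\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a codimension $q\geq 3$, and let $\cL_d(m):=\Emb_c\left(\coprod_1^m\R^d,\,\R^{d+q}\right)$ be the space of long links with $m$ components of dimension $d$. Taking the graph of a family of links gives homomorphisms
\[
G:\pi_{p-d}\cL_d(m)\to\pi_0\cL_p(m).
\]
Their target is Haefliger's group of links of $p$-spheres in $S^{p+q}$ \cite[Lemma 4.9]{Koy}. Their images form a filtration $\Gr_1\subset\Gr_2\subset\dots\subset\Gr_p$ of that group, analogous to the Gromoll filtration of exotic spheres. The ranks of the sources and targets are known, but the maps $G$ have been understood integrally only in a range of degrees.

The most explicit links are the $p$-dimensional pure braids, which are the graphs of classes in $\pi_p\Conf(s,\R^q)$. Connect-summing some strands of a pure braid to each other produces a \emph{joined braid}. The joined braids with $m$ components form a subgroup $\Br\subset\Gr_1$. In search of a higher-dimensional version of Alexander's theorem, Koytcheff asked which classes are joined braids \cite[Question 5.12]{Koy}. He conjectured that all rational isotopy classes are, and he left the integral problem open. We address these questions in all degrees:
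\begin{itemize}
\item Theorem \ref{T:A} uses joined braids to split an infinite product of looped spheres off $\cL_d(m)$, after inverting $6$.
\item Theorem \ref{T:B} says that modulo knots, joined braids give all isotopy classes up to an exponent which, at each prime, depends only on the codimension.
\item Theorem \ref{T:C}, our principal result, calculates $\Gr_1$ for even $q$ after inverting $6$ and shows that it equals $\Br$. Theorem \ref{T:D} gives lower bounds on how far $\Gr_d$ is from the whole group.
\end{itemize}

\subsection{Previous related results}

Haefliger \cite{HaeC} placed the group of links with unknotted components in an exact sequence whose other terms are homotopy groups of wedges of spheres; see also Habegger \cite{Hab}. Crowley, Ferry, and M.~Skopenkov \cite{CFS} used it to find the rank of this group, and Songhafouo Tsopm\'en\'e and Turchin \cite{ST} described the rationalized group by trees. All rational homotopy groups of spaces of long links are given by graph homology, by work of Fresse, Turchin, and Willwacher \cite{FTW}.

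Graphing was used by Zeeman \cite{Zee} to realize homotopy groups of spheres by links. Budney \cite{Bud} showed that the first nontrivial group of knots in each codimension, which occurs at $p=2q-3$, equals $\Gr_1$. Koytcheff \cite{Koy} proved corresponding results for links with $p\leq 2q-3$ and showed that joined braids generate in that range. Mu\~noz-Ech\'aniz \cite{ME} compared embeddings with block embeddings, and thereby described graphing, in the concordance stable range. Beyond these ranges, certain summands coming from pure braids alone were known \cite[Theorem A and Lemma 3.1]{Koy}. Komendarczyk, Koytcheff, and Voli\'c \cite{KKV} proved that graphing is injective on Whitehead products without repeated generators. For two components, however, pure braids see only the one sphere $S^{q-1}$.

\subsection{Main results and organization}

Throughout, $a:=q-2$, $p\geq 2$, and $R:=\Z[1/6]$. Let $L_k$ be the part of bracket length $k$ in the free graded Lie ring on generators $x_1,\dots,x_m$ of degree $a$. Consider the surjection
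\[
\br:L_k^m\to L_{k+1},\qquad (z_1,\dots,z_m)\mapsto\textstyle\sum_j[z_j,x_j].
\]
Let $D_k$ be the $R$-module of those tuples in the kernel of $\br\otimes R$ for which no $z_j$ has a term involving $x_j$ alone, and let $N_k$ be its rank. For even $q$, this is the number of independent first nonvanishing Milnor invariants of length $k+1$ of classical links \cite{Orr}. For example, if $m=2$, then $N_1,N_2,\ldots=1,0,1,0,3,0,6,4,13,\dots$. Put $\cS(i):=\Omega S^{i+1}$ for even $i$ and $\cS(i):=S^i$ for odd $i$, and set
\[
\cB_d:=\prod_{k\geq1}\left(\Omega^{d-1}\cS(ka)\right)^{N_k}.
\]
We write $\cB_d[1/6]$ for the same product formed with spheres localized away from $6$.

\begin{mainthm}\label{T:A}
For all $q\geq3$ and $d\geq1$, there are maps $\cB_d\to\cL_d(m)\to\cB_d[1/6]$ whose composite is an isomorphism on $\pi_i\otimes R$ for every $i\geq0$. The first map is given by joined braids. Graphing takes the resulting summand of $\pi_i\cL_d(m)\otimes R$ isomorphically onto a summand of $\pi_0\cL_{i+d}(m)\otimes R$.
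\end{mainthm}

For instance, after inverting $6$, the space of $2$-component $1$-dimensional long links in $\R^5$ has $\Omega\left(S^3\x S^7\x(S^{11})^3\x(S^{15})^6\x\cdots\right)$ as a retract. The next result holds at every prime.

\begin{mainthm}\label{T:B}
For all $q\geq3$, $p\geq2$, and $m\geq1$, the quotient of $\pi_0\cL_p(m)$ by the joined braids and the local knots in the components is finite. Its $\ell$-primary part is killed by $\ell^{2q+9}$ for each prime $\ell$.
\end{mainthm}

This proves Koytcheff's rational conjecture modulo knots. Knots must be excluded, as explained in Remark \ref{R:Knots}. In the parity of classical knot theory, we can say exactly which links are joined braids, knots included.

\begin{mainthm}\label{T:C}
Let $q\geq4$ be even, $p\geq 2$, and $m\geq1$. Then in $\pi_0\cL_p(m)\otimes R$,
\[
\Gr_1\otimes R\ =\ \Br\otimes R\ \cong\ \bigoplus_{k\geq1}\left(\pi_pS^{k(q-2)+1}\otimes R\right)^{N_k}.
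\]
In particular, a knot of even codimension which is the graph of a family of $1$-dimensional long knots is killed by a power of $6$.
\end{mainthm}

Thus for even $q$, the group $\pi_*\cL_1(m)\otimes R$ is the direct sum of $\pi_*\cB_1\otimes R$ and the kernel of graphing. Our last result shows that the integral analogue of Alexander's theorem fails even modulo knots, and that the exponent in Theorem \ref{T:B} has the right order of growth.

\begin{mainthm}\label{T:D}
Let $q\geq4$ be even, $1\leq d<q-2$, and let $\ell\geq5$ be prime. For infinitely many $p$, there is a link in $\pi_0\cL_p(2)$ with unknotted components whose order modulo $\Gr_d$ is divisible by $\ell^{(q-2)/2-\lfloor d/2\rfloor}$.
\end{mainthm}

The upper bound on $\Gr_d$ comes from an elementary fact: homotopic families of $d$-dimensional embeddings become isotopic once the target is multiplied by $\R^d$. Budney used this for $d=1$ to show that the inclusion of long knots into one higher dimension is nullhomotopic \cite[Section 5]{Bud}. We apply it to a parallel copy of one component, inside the complement of the whole link. The outcome is that Haefliger's relations, which involve $q-2$ suspensions, already hold after $d$ suspensions. Knots require a secondary version of this argument.

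Section \ref{S:Def} sets up the invariants and recalls the homotopy theory that we need. Theorem \ref{T:A} is proven in Section \ref{S:Inj}, Theorem \ref{T:B} in Section \ref{S:Exp}, and Theorems \ref{T:C} and \ref{T:D} in Section \ref{S:Image}, which ends with the cases left open. Appendix \ref{S:App} derives the form of Haefliger's classification that we use.

\section{Key definitions}\label{S:Def}

We define framed links and operations on them in Section \ref{S:Framed}, and their basic invariant in Section \ref{S:Artin}. Section \ref{S:Wedges} collects classical facts about wedges of spheres. We write $E$ for suspension and $\one$ for the identity class of a sphere.

\subsection{Framed links, cabling, and joining}\label{S:Framed}

Let $M$ be the interior of a compact simply connected manifold of dimension at least $3$. Let $B\subset M$ be a finite union of disjoint closed balls of codimension zero, possibly with corners. Define $\cF_d(B,M)$ as the space of embeddings $B\x\R^d\to M\x\R^d$ that equal the inclusion outside a compact set. Compact families are understood to have a common compact support. Stacking makes $\cF_d(B,M)$ an H-space.

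If $M=\R^q$ and $B=B_1\sqcup\dots\sqcup B_m$, we obtain the space $\cF_d(m)$ of \textbf{framed long links}. Up to weak equivalence, it fibers over $\cL_d(m)$ with fiber $(\Omega^dO(q))^m$. Pure braids will be given the constant framing.

If $B'\subset B$ is another union of balls, restriction defines a \textbf{cabling map} $\kappa:\cF_d(B,M)\to\cF_d(B',M)$. Deleting components is a special case. Let $\epsilon_j$ be the operation that deletes all components but the $j$-th and reinserts them as trivial split components. The $\epsilon_j$ are orthogonal idempotents on homotopy groups \cite[Proposition 2.11]{Koy}. We write
\[
x^\circ:=x-\textstyle\sum_j\epsilon_jx,
\]
and $A^\circ$ for the image of this projection on any group $A$ where it acts. Framings are chosen one component at a time, so $\cF_d(m)\to\cF_d(1)^m$ and $\cL_d(m)\to\cL_d(1)^m$ have the same homotopy fiber $\cU_d(m)$. Hence
\[
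(\pi_i\cF_d(m))^\circ=(\pi_i\cL_d(m))^\circ=\pi_i\,\cU_d(m).
\]

Given a function $c$ from the set of components of a link to $\{1,\dots,m\}$, the \textbf{joining map} $J_c$ joins the components in each $c^{-1}(j)$, or inserts a trivial component if that set is empty. It is obtained by iterating the map in \cite[Definition 2.6]{Koy} and permuting components. It commutes with graphing \cite[Proposition 2.7]{Koy}, and on isotopy classes it is connected sum of components.

We define $\Br\subset\pi_0\cL_p(m)$ as the union of the images of all the homomorphisms $J_c\circ G$ on the groups $\pi_p\Conf(s,\R^q)$. Placing braids side by side shows that it is a subgroup. It is preserved by the $\epsilon_j$, and it lies in $\Gr_1$.

\subsection{The Artin map and longitudes}\label{S:Artin}

The next construction is modeled on the Artin representation of classical string links \cite{HL}. Put $X:=M-\operatorname{int}B$. Let $\cA(B,M)$ be the space of continuous maps $M\to M$ which are the identity on $B$ and outside a compact set, and which send $X$ into $X$. We abbreviate it to $\cA(m)$ when $M=\R^q$. Write points of $\R^d$ as $(\tau,v)\in\R\x\R^{d-1}$.

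\begin{definition}
A \textbf{retraction} for $f\in\cF_d(B,M)$ is a continuous map $r:M\x\R^d\to M$ such that
\begin{itemize}
\item $r\circ f$ is the projection onto $B$, and $r$ sends the exterior $C$ of $f$ into $X$;
\item $r(y,\tau,v)=y$ if $\tau\ll0$ or if $(y,v)$ lies outside some compact set; and
\item for $\tau\gg0$, the map $\phi_v:=r(-,\tau,v)$ is independent of $\tau$.
\end{itemize}
The \textbf{Artin map} $\Phi:\cF_d(B,M)\to\Omega^{d-1}\cA(B,M)$ sends $f$ to $v\mapsto\phi_v$.
\end{definition}

To see that this makes sense, truncate $M\x\R^d$ to a large compact product. We keep the names $X$ and $C$ for the truncated spaces. The inclusion of a slice $X\to C$ is a homology equivalence by the Mayer--Vietoris sequence, and both spaces are simply connected by general position. So $C$ deformation retracts to the part of its boundary on which $r$ is prescribed. Retractions therefore exist and are unique up to contractible choice, and by isotopy extension the same holds in families.

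The graph of a family of retractions is a retraction. Thus $\Phi:\pi_{p-d}\cF_d(B,M)\to\pi_{p-1}\cA(B,M)$ is a homomorphism that commutes with $G$.

\begin{lemma}\label{L:Seq}
Suppose the truncation of $X$ is a boundary connected sum of manifolds $S^{b_i}\x D^{c_i}$ of dimension $e$, with $b_i\geq2$ and $c_i\geq1$. Let $x_i\in\pi_{b_i}X$ be the core spheres. There is an exact sequence
\[
\bigoplus_i\pi_{p+c_i}X\xrightarrow{w}\pi_{p+e-1}X\xrightarrow{\mu}\pi_{p-1}\cA(B,M)\xrightarrow{\lambda}\bigoplus_i\pi_{p+c_i-1}X\xrightarrow{w}\pi_{p+e-2}X.
\]
Here $\lambda$ restricts maps to the cocores $D^{c_i}$, $\mu$ is induced by maps supported in one disk, and $w((\alpha_i)_i)=\sum_i\pm[\alpha_i,x_i]$.
\end{lemma}

\begin{proof}
The space $\cA(B,M)$ is weakly equivalent to the space of self-maps of $X$ fixing $\partial X$. Cutting $X$ along the cocores leaves a disk, so restriction to them is a fibration over $\prod_i\Omega^{c_i}X$ with fiber $\Omega^eX$. To find the connecting map on the $i$-th factor, we may use only maps supported in the $i$-th summand. These form the $c_i$-fold loop space of the evaluation fibration $\Map(S^{b_i},X)\to X$, based at $x_i$. Its connecting map is $\pm[-,x_i]$ \cite{Whi}.
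\end{proof}

For $M=\R^q$, the space $X$ is equivalent to $W:=\bigvee_1^mS^{a+1}$, the $x_j$ are the meridians, and the cocores are rays $\gamma_j$ from $B_j$ to infinity. The signs in $w$ all agree, and the sequence becomes
\begin{equation}\label{Eq:Seq}
(\pi_{p+1}W)^m\xrightarrow{w}\pi_{p+a+1}W\xrightarrow{\mu}\pi_{p-1}\cA(m)\xrightarrow{\lambda}(\pi_pW)^m\xrightarrow{w}\pi_{p+a}W.
\end{equation}
We write $\lambda(x)=(\lambda_1(x),\dots,\lambda_m(x))$ for $\lambda\Phi(x)$ and call its entries the \textbf{longitudes} of $x$. For $x\in\pi_0\cF_p(m)$, the class $\lambda_j(x)\in\pi_pW\cong\pi_pC$ is represented by $\partial(\gamma_j\x D^p)\subset\partial C$. If $\widehat x$ is the closure of $x$, then $C\to S^{p+q}-\widehat x$ is $(p+q-2)$-connected by Alexander duality. It is thus an isomorphism on $\pi_p$, and $\lambda_j(x)$ is the class of a push-off of the $j$-th component.

A retraction for $f$ is also one for any cable $\kappa f$. So $\Phi$ commutes with cabling, which acts on $\cA$ by the inclusion $\cA(B,M)\subset\cA(B',M)$. If $\kappa_*$ denotes the map of wedges $x_j\mapsto\sum_{B'_i\subset B_j}x_i$, then
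\begin{equation}\label{Eq:Cable}
\lambda_i(\kappa\phi)=\kappa_*\lambda_j(\phi)\ \text{ for }B_i'\subset B_j,\qquad\kappa\mu(\theta)=\mu(\kappa_*\theta).
\end{equation}
Inserting a trivial component likewise commutes with $\Phi$, $\lambda$, and $\mu$. Hence the $\epsilon_j$ act on all of \eqref{Eq:Seq}. On $\pi_*W$, the map $\epsilon_j$ is the projection to the $j$-th sphere. On a tuple, it applies this projection to the $j$-th entry and kills the others.

The following is a form of Haefliger's classification \cite[Th\'eor\`eme 1.3]{HaeC}, \cite{Hab}. We prove it in Appendix \ref{S:App}.

\begin{proposition}\label{P:Class}
The map $\Phi:(\pi_0\cL_p(m))^\circ\to(\pi_{p-1}\cA(m))^\circ$ is injective, and it is bijective if $p+q\geq6$.
\end{proposition}

\subsection{Homotopy groups of wedges of spheres}\label{S:Wedges}

Let $W$ now be any finite wedge of simply connected spheres, with inclusions $x_j\in\pi_{|x_j|+1}W$. Let $L$ be the Lie ring generated by the $x_j$, subject only to graded antisymmetry and the Jacobi identity. It maps to $\pi_{*+1}W$ by Whitehead products, which we sign as Samelson products.

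Let $\cZ$ consist of the basic products in the sense of Hilton \cite{Hil}, together with the squares $[z,z]$ of those of odd degree. For odd $i$, Serre's splitting states that
\begin{equation}\label{Eq:Serre}
(E,\,[\one,\one]_*):\pi_{p-1}S^i\oplus\pi_pS^{2i+1}\to\pi_pS^{i+1}
\end{equation}
is an isomorphism after inverting $2$. Combined with Hilton's theorem, it gives an equivalence $\prod_{z\in\cZ}\cS(|z|)\simeq\Omega W$ after inverting $2$; see \cite[Chapter 4]{Nei}. Put $\Pi_p(i):=\pi_{p-1}\cS(i)\otimes R$, viewed as a subgroup of $\pi_pS^{i+1}\otimes R$. Then
\begin{equation}\label{Eq:Hilton}
\pi_pW\otimes R=\bigoplus_{z\in\cZ}z\circ\Pi_p(|z|).
\end{equation}

The elimination process that produces the basic products shows that $L$ is spanned by the subrings generated by single basic products $z$. Such a subring is spanned by $z$, $[z,z]$, and $[[z,z],z]$. The last is killed by $3$, and the second is killed by $2$ if $|z|$ is even. The elements of $\cZ$ are independent by \eqref{Eq:Hilton}. So \emph{$L$ is the direct sum of the free abelian group on $\cZ$ and a group killed by $6$.}

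We need Hilton's distributive law \cite{Hil} and the Barcus--Barratt formula \cite[Corollary 7.4]{BB}:
\begin{align}
(z+z')\circ\alpha&=z\circ\alpha+z'\circ\alpha+\textstyle\sum_vv(z,z')\circ H_v\alpha,\label{Eq:Dist}\\
[z\circ\alpha,x]&=\pm[z,x]\circ E^{|x|}\alpha+\textstyle\sum_{i\geq2}\pm[\dots[[x,z],z],\dots,z]\circ E^{|x|}H_i\alpha.\label{Eq:BB}
\end{align}
In \eqref{Eq:Dist}, $v$ runs over basic products involving both variables. In \eqref{Eq:BB}, the $i$-th bracket has $i$ copies of $z$, and the signs depend only on degrees. The $H$'s are Hopf invariants, and they vanish if $\alpha$ is a suspension.

Let $F_k\subset\pi_pW$ be generated by all $z\circ\alpha$ with $z\in L$ of length at least $k$. It is zero for large $k$.

\begin{lemma}\label{L:Leading}
Suppose all the generators have degree $a$, and tensor all groups with $R$.
\begin{itemize}
\item[(a)] The map $z\otimes\alpha\mapsto z\circ\alpha$ is an isomorphism $L_k\otimes\Pi_p(ka)\cong F_k/F_{k+1}$.
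\item[(b)] The map $w$ sends $F_k^m$ to $F_{k+1}$ and induces $\pm\br\otimes E^a$ on the quotients. In the decomposition \eqref{Eq:Hilton}, every coordinate of an element of $\im w$ is an $a$-fold suspension.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in L_k$, the class $z\circ\alpha$ is bilinear modulo $F_{k+1}$ by \eqref{Eq:Dist}, and $z\circ[\one,\one]\circ\beta\in F_{2k}$. By downward induction, $F_k$ is therefore the sum of the terms of \eqref{Eq:Hilton} of length at least $k$. This gives (a). Part (b) follows from \eqref{Eq:BB}, since $z\circ E^a\beta$ is linear in $z$.
\end{proof}

We call the image in $L_k\otimes\Pi_p(ka)$ of an element of $F_k$ its \textbf{leading term}.

\section{Injectivity of graphing on a product of looped spheres}\label{S:Inj}

We first calculate the longitudes of joined braids and then deduce Theorem \ref{T:A}. For a function $c$ as in Section \ref{S:Framed}, let $c_*$ be the map of wedges or Lie rings given by $x_i\mapsto x_{c(i)}$. On tuples, set $(c_*\xi)_j:=\sum_{c(i)=j}c_*\xi_i$.

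\begin{lemma}\label{L:Join}
For any framed $p$-dimensional link $x$, we have $\lambda((J_cx)^\circ)=(c_*\lambda(x))^\circ$.
\end{lemma}

\begin{proof}
The closure of $J_cx$ is obtained from $\widehat x$ by surgery along thin bands $D^p\x D^1$. Removing the bands from the complement of $\widehat x$ does not change $\pi_p$, by general position. The resulting space includes into the complement of the joined link, and this inclusion acts as $c_*$ on meridians.

The bands have codimension at least $2$. So we can choose them normal to the vector fields that define the push-offs, and extend those fields over them. Pushing off the link together with the bands shows that a push-off of the new $j$-th component represents $\sum_{c(i)=j}c_*\lambda_i(x)$. A different choice of push-off changes this class by an element of $\pi_p$ of the $j$-th meridian, which the projection $(-)^\circ$ removes.
\end{proof}

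The fiber of $\Conf(s+1,\R^q)\to\Conf(s,\R^q)$ is a wedge of $s$ spheres. A Lie element $z$ of length $k$ in $x_1,\dots,x_s$ thus gives a braid $b_z\in\pi_{ka+1}\Conf(s+1,\R^q)$. We label its moving strand $0$.

\begin{lemma}\label{L:Braid}
There is a tuple $\xi(z)=(\xi_0,\dots,\xi_s)$ of Lie elements of length $k$ in $x_0,\dots,x_s$ such that
\[
\lambda_i(b_z\circ\alpha)\equiv\xi_i\circ\alpha\pmod{F_{k+1}}\qquad\text{for all }\alpha\in\pi_pS^{ka+1},
\]
with equality if $\alpha$ is a suspension. As homotopy classes, $\br\xi(z)=0$, and setting $x_0=0$ turns $\xi_0$ into $z$.
\end{lemma}

\begin{proof}
The exterior of a braid $b$ is the pullback along $b$ of the bundle $\Conf(s+2,\R^q)\to\Conf(s+1,\R^q)$. Let $\delta_i$ be the section that adds a point beside the $i$-th one, and let $\delta_\infty$ be the section that adds a distant point. Then $\lambda_i(b)=\delta_ib-\delta_\infty b$, viewed in the homotopy of the fiber $W$.

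Let $b_{jl}$ be the class in which point $j$ orbits point $l$. The infinitesimal braid relations \cite{FH} say that $[\delta_\infty b_{jl},x_i]$ is zero if $i\notin\{j,l\}$ and is $\pm[x_j,x_l]$ otherwise. Moreover $\delta_ib_{jl}-\delta_\infty b_{jl}$ is a linear combination of meridians, by the Hurewicz theorem. Since $b_z$ is a sum of brackets of length $k$ in the $b_{0j}$, it follows that $\lambda_i(b_z)$ is represented by some $\xi_i\in L_k$.

Now expand $(\delta_ib_z)\circ\alpha=(\xi_i+\delta_\infty b_z)\circ\alpha$ by \eqref{Eq:Dist}. By the same relations, the correction terms lie in $F_{2k}$. Finally, $\br\xi(z)=0$ because $w\lambda=0$. The last claim holds because strand $0$ is homotopic to its push-off in the complement of the other strands.
\end{proof}

The next lemma is a version of the familiar presentation of $\ker\br$ by trees; compare \cite{Lev,ST}.

\begin{lemma}\label{L:Kernel}
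For any abelian group $\Pi$, the kernel of $\br\otimes\Pi$ on $L_k^m\otimes\Pi$ is generated by the elements $c_*\xi(z)\otimes\alpha$, where $z$ is multilinear in $x_1,\dots,x_k$, $c:\{0,\dots,k\}\to\{1,\dots,m\}$, and $\alpha\in\Pi$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of multilinear Lie elements in $x_0,\dots,x_k$, and let $\Lambda_i$ be the analogous group with $x_i$ omitted. These are free of ranks $k!$ and $(k-1)!$, and they inject into homotopy groups. The kernel $K$ of the surjection $\br:\bigoplus_i\Lambda_i\to\Lambda$ is therefore free of rank $(k-1)!$.

If $z\in\Lambda_0$, then deleting any strand kills $b_z$. So $\lambda_i(b_z)$ dies when any sphere other than the $i$-th is collapsed. By Hilton's theorem and its degree, it lies in $\Lambda_i$, and we take $\xi_i$ to be this element. Then $z\mapsto\xi(z)$ is a homomorphism $\Lambda_0\to K$ with left inverse $\xi\mapsto\xi_0$. As the ranks agree, it is an isomorphism.

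Now tensor the exact sequence $K\to\bigoplus_i\Lambda_i\to\Lambda\to0$ over the symmetric group with the free abelian group on the functions $c$, and then tensor with $\Pi$. The last two terms become $L_k^m\otimes\Pi$ and $L_{k+1}\otimes\Pi$, so right exactness finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Choose a basis of each $D_k$. By Lemma \ref{L:Kernel}, after scaling by units, each basis element is a finite sum of terms $(c_*\xi(z))^\circ$. To such a term we assign the map
\[
\cS(ka)\to\Omega S^{ka+1}\xrightarrow{\Omega b_z}\Omega\Conf(k+1,\R^q)\xrightarrow{J_c\circ G}\cL_1(m).
\]
We stack these over the terms and over all the basis elements. Since the connectivity of the factors tends to infinity, we may use the weak product, and we get a map $\beta:\cB_1\to\cL_1(m)$. On $\pi_{p-1}\otimes R$, its source is $\bigoplus_kD_k\otimes\Pi_p(ka)$. By Lemmas \ref{L:Join} and \ref{L:Braid},
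\begin{equation}\label{Eq:Beta}
\text{if }\xi\in D_k\otimes\Pi_p(ka),\text{ then }\lambda((\beta_*\xi)^\circ)\text{ lies in }F_k^m\text{ and has leading term }\xi.
\end{equation}
The first map in the theorem is $G\circ\Omega^{d-1}\beta$.

For the second map, stacking gives a weak equivalence $\cU_d(m)\x\cL_d(1)^m\to\cL_d(m)$. We thus have maps
\[
\cL_d(m)\to\cU_d(m)\to\cF_d(m)\xrightarrow{\Phi}\Omega^{d-1}\cA(m)\to\Omega^{d-1}(\Omega W)^m,
\]
whose composite induces $x\mapsto\lambda(x^\circ)$. Because $L_{k+1}\otimes R$ is free, there are projections $L_k^m\otimes R\to D_k$. Each $\cS(i)[1/6]$ is an H-space. Taking linear combinations of the coordinates of $\Omega W[1/6]\simeq\prod_z\cS(|z|)[1/6]$ therefore gives a map $(\Omega W)^m\to\cB_1[1/6]$ that realizes these projections on homotopy groups. We compose with its $(d-1)$-fold looping.

By \eqref{Eq:Beta}, the resulting endomorphism of the finite sum $\bigoplus_kD_k\otimes\Pi_{i+d}(ka)$ is triangular with identities on the diagonal, so it is an isomorphism. It factors through $\pi_0\cL_{i+d}(m)\otimes R$, because $\lambda$ commutes with graphing.
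\end{proof}

\section{Surjectivity of joined braids up to a bounded exponent}\label{S:Exp}

We now prove Theorem \ref{T:B}. An induction over the filtration $F_k$ would lose a power of $\ell$ at every step. We avoid this by working only with suspensions, on which $w$ has no correction terms.

Fix a prime $\ell$, localize all groups at $\ell$, and put $t:=\ell^2$. We use the classical fact that for odd $i$, the kernel and cokernel of $E^2:\pi_*S^i\to\pi_{*+2}S^{i+2}$ are killed by $t$. See Toda \cite{Tod} for odd $\ell$, and James \cite{Jam} and Cohen \cite{Coh} for $\ell=2$.

Given $i\geq1$, let $e\in\{1,2\}$ be such that $i+1-e$ is odd, and put $\Gamma_p(i):=\pi_{p-e}S^{i+1-e}$. Composition with a suspension is bilinear, so there is a homomorphism
\[
\sigma:\bigoplus_kL_k\otimes\Gamma_p(ka)\to\pi_pW,\qquad z\otimes\beta\mapsto z\circ E^e\beta.
\]

\begin{lemma}\label{L:Sigma}
The cokernel of $\sigma$ is killed by $2t$, and its kernel is killed by $12t$.
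\end{lemma}

\begin{proof}
The torsion of $L$ is killed by $6$. So it suffices to show that on the span of $\cZ$, both kernel and cokernel are killed by $2t$. By Hilton's theorem, we may treat one basic product $z$ at a time. If $|z|$ is even, the map in question is $E^2$. If $|z|$ is odd, then $z$ and $[z,z]$ together contribute the map $(\beta,\gamma)\mapsto E\beta+[\one,\one]\circ E^2\gamma$. For odd $\ell$, the claim then follows from \eqref{Eq:Serre}.

For $\ell=2$, we use the EHP sequence and the identity $H([\one,\one]\circ E^2\gamma)=\pm2E^2\gamma$. Given $\alpha$, write $4H\alpha=E^2\gamma$. Then $8\alpha\mp[\one,\one]\circ E^2\gamma$ is a suspension, which bounds the cokernel. If $(\beta,\gamma)$ is in the kernel, then applying $E$ and $H$ gives $E^2\beta=0$ and $2E^2\gamma=0$. Hence $8\beta=0$ and $8\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
By \eqref{Eq:BB}, we have $w\sigma=\pm\sigma(\br\otimes E^*)$ on the $k$-th summand. Here $E^*:\Gamma_p(ka)\to\Gamma_{p+a}(ka+a)$ is a composite of at most $h:=\lceil a/2\rceil$ double suspensions. Thus $1\otimes E^*$, on $L_{k+1}\otimes\Gamma_p(ka)$, has kernel killed by $6t^h$ and cokernel killed by $t^h$.

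Let $x\in(\pi_0\cL_p(m))^\circ$, and write $2t\lambda(x)=\sigma(\xi)$. Since $w\lambda(x)=0$, Lemma \ref{L:Sigma} gives $12t(\br\otimes E^*)\xi=0$. So $72t^{h+1}\xi$ lies in the kernel of $\br\otimes1$. By Lemmas \ref{L:Join}, \ref{L:Braid}, and \ref{L:Kernel}, there is $y\in\Br^\circ$ with $\lambda(y)=144t^{h+2}\lambda(x)$. Therefore $\Phi(144t^{h+2}x-y)=\mu(\theta)$ for some $\theta=\theta^\circ$.

Write $2t\theta=\sigma(\zeta)$. We may take $\zeta=\zeta^\circ$, so $\zeta$ has no term of length one. Since $\br$ is onto, $t^h\zeta$ lies in the image of $\br\otimes E^*$. Hence $2t^{h+1}\theta\in\im w=\ker\mu$, and Proposition \ref{P:Class} gives $288t^{2h+3}x\in\Br$. As $2h+3\leq q+2$, the $\ell$-primary part of this coefficient divides $\ell^{2q+9}$. The group $\pi_0\cL_p(m)$ is finitely generated \cite{HaeC}, so the quotient is finite.
\end{proof}

\begin{remark}[Knots in Theorem \ref{T:B}]\label{R:Knots}
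The group of knots $S^{11}\subset S^{16}$ is infinite \cite[Corollary 6.7]{HaeA}. However, $\pi_{11}\Conf(s,\R^5)$ is finite for all $s$, since $11\not\equiv1\pmod 3$. So joined braids do not span the knots, even rationally.
\end{remark}

\section{The image of graphing in even codimension}\label{S:Image}

Section \ref{S:Obstruction} develops an obstruction to being a graph. We apply it to links with unknotted components in Section \ref{S:Links} and to knots in Section \ref{S:Knots}. From now on $q$ is even, and all homotopy groups are tensored with $R$. When choosing representatives, we multiply by powers of $6$ as needed.

\subsection{An obstruction from suspending one component}\label{S:Obstruction}

Let $Y:=\R^q-(B_1\cup\dots\cup B_m)\simeq W$. Let $B_0\subset Y$ be one more ball, and put
\[
X:=Y-\operatorname{int}B_0\simeq W\vee S^{q-1},\qquad X':=Y\x\R^d-\operatorname{int}(B_0\x D^d)\simeq W\vee S^{q+d-1}.
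\]
Call the new meridians $x_0$ and $x_0'$. Let $Z$ and $Z'$ be the homotopy fibers of $X\to Y$ and $X'\to Y$. Then $\pi_*X=\pi_*W\oplus\pi_*Z$, and similarly for $X'$.

For a word $u=(i_1,\dots,i_s)$ in $\{1,\dots,m\}$, possibly empty, put $z_u:=[\dots[x_0,x_{i_1}],\dots,x_{i_s}]$. The $z_u$ give an equivalence $\bigvee_uS^{|z_u|+1}\simeq Z$; see \cite[Chapter 4]{Nei}. For $\alpha\in\pi_*X$, let $\alpha_u\in\pi_*S^{|z_u|+1}$ be the projection of its $Z$-component to the $u$-th sphere. We define $z'_u$ and the projections on $\pi_*X'$ in the same way.

The spheres in $Z$ are odd-dimensional, so their Whitehead products vanish. For a Lie monomial $z$, we therefore have
\begin{equation}\label{Eq:Coord}
(z\circ\beta)_u=n_u(z)\,\beta,
\end{equation}
where $\sum_un_u(z)z_u$ is the part of $z$ that is linear in $x_0$.

Suppose $\alpha\in\pi_iZ$ is given by a map to $X$ and a nullhomotopy $\alpha_s$ in $Y$, with $\alpha_s=\alpha$ for $s\leq1$ and $\alpha_s$ constant for $s\geq2$. The formula
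\begin{equation}\label{Eq:Susp}
(y,t)\mapsto(\alpha_{|t|}(y),t),\qquad t\in\R^d,
\end{equation}
defines a class $S\alpha\in\pi_{i+d}Z'$. Over $Y$, the space $X'$ is the fiberwise join of $X$ with $S^{d-1}$. So $Z'\simeq\Sigma^dZ$, and $S$ is the $d$-fold suspension. The Whitehead product of $x_i$ with a class in the fiber is given by the action of $\Omega Y$ on the fiber, which commutes with fiberwise suspension. Hence $Sz_u=\pm z_u'$, and
\begin{equation}\label{Eq:SCoord}
(S\alpha)_u=\pm E^d\alpha_u.
\end{equation}

The same formula applies to a family $\phi$ in $\cA(B_0,Y)$ equipped with a nullhomotopy $\phi_s$ in $\cA(\varnothing,Y)$. It produces a family $\Sigma\phi$ in $\cA(B_0\x D^d,Y\x\R^d)$. Its homotopy class is independent of $\phi_s$. Indeed, $\cA(B_0,Y)\to\cA(\varnothing,Y)$ is onto on homotopy groups, because $B_0$ can be moved off any compact support.

Lemma \ref{L:Seq} applies to $X'$, whose cocores are one ray and the $\gamma_i\x\R^d$ for $i\geq1$. We have
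\begin{equation}\label{Eq:SigmaFormulas}
\lambda_i(\Sigma\phi)=\pm S\lambda_i(\phi)\ \text{ for }i\geq1,\qquad\Sigma\mu(\theta)=\pm\mu(S\theta)\ \text{ for }\theta\in\pi_*Z.
\end{equation}
The first identity comes from restricting \eqref{Eq:Susp} to $\gamma_i\x\R^d$. For the second, we take both $\phi$ and $\phi_s$ to be supported in one disk in $X$. Then $\Sigma\phi$ is supported in the product of that disk with the disk $|t|\leq 2$, where it represents $S\theta$.

\begin{lemma}\label{L:Key}
Let $d<p$ be odd. Suppose $y\in\pi_{p-d}\cF_d(B_0,Y)$ maps to zero in $\pi_{p-d}\cF_d(B_0,\R^q)$, and suppose that its core represents zero in $\pi_pY$. Then for all words $u$:
\begin{itemize}
\item[(a)] $E^{d-1}\lambda_i(y)_u=0$ for $1\leq i\leq m$.
\item[(b)] If $\Phi(y)=\mu(\theta)$ with $\theta\in\pi_*Z$, then $E^{d-1}\theta_u$ is an $a$-fold suspension.
\end{itemize}
\end{lemma}

\begin{proof}
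Let $\Sigma y\in\pi_{p-d}\cF_d(B_0\x D^d,Y\x\R^d)$ be the product of $y$ with the inclusion $D^d\subset\R^d$. We first show that $\Sigma y=0$.

Let $g_s:\R^d\to Y\x\R^d$ be a smooth homotopy from the family of cores $g_0$ to the standard core $g_1$. Choose a ball $\Delta\subset\R^d$ so large that every $g_s$ is standard outside $\Delta$ and maps $\Delta$ into $Y\x\Delta$. Let $\psi:\R^d\to\R^d$ be smooth, zero outside a compact set, and equal to the identity near $\Delta$. Each $(g_s,\psi)$ is an embedding, since $\psi$ separates the points of $\Delta$ and $g_s$ separates all other pairs of points. We thus have isotopies
\[
(g_0,0)\simeq(g_0,\psi)\simeq(g_1,\psi)\simeq(g_1,0).
\]
So $\Sigma y$ is represented by a family of framings of the standard core. In particular, it comes from $\cF_d(B_0\x D^d,V\x\R^d)$ for an open ball $B_0\subset V\subset Y$. That space maps by a weak equivalence to $\cF_d(B_0\x D^d,\R^{q+d})$, where $\Sigma y$ vanishes by hypothesis. Hence $\Sigma y=0$.

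Next let $r$ be a family of retractions for $y$. Replace $\tau$ by $\min(\tau,\tau_0)$ in $r$, and let $\tau_0$ decrease from a large value to a very negative one. This gives a homotopy $r_s$ from $r$ to the projection onto $Y$. Applying \eqref{Eq:Susp} to $r_s$ yields retractions for $\Sigma y$. Therefore
\[
\Sigma\Phi(y)=\Phi(\Sigma y)=0.
\]

By \eqref{Eq:SCoord} and \eqref{Eq:SigmaFormulas}, $E^d\lambda_i(y)_u=0$. The last of these $d$ suspensions starts from an odd sphere, so it is injective by \eqref{Eq:Serre}. This proves (a).

For (b), we get $\mu(S\theta)=0$, so $S\theta\in\im w$. By \eqref{Eq:BB}, $S\theta$ is a sum of terms $z\circ E^a\beta$, where $z$ is a Lie monomial in $x_0',x_1,\dots,x_m$. If $z$ involves $x_0'$, then it is a Lie polynomial in the $z'_v$. Its projection to the $u$-th sphere is thus a multiple of $\one$ or of $[\one,\one]$, since longer brackets vanish when $6$ is inverted. Hence
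\[
E^d\theta_u=E^a\gamma+[\one,\one]\circ\gamma'
\]
for some $\gamma$ and $\gamma'$. By \eqref{Eq:Serre}, $E^{d-1}\theta_u=E^{a-1}\gamma$. The class $\gamma$ lives on an even sphere, so $E\gamma$ is a double suspension, again by \eqref{Eq:Serre}. As $a\geq2$, this proves (b).
\end{proof}

\subsection{Links with unknotted components}\label{S:Links}

Lemma \ref{L:Key} only sees terms that are linear in $x_0$. Cabling lets us reach all terms. Let $\partial_j$ be the derivation with $x_j\mapsto x_0$ and $x_i\mapsto0$ for $i\neq j$. If $u=(i_1,\dots,i_s)$, then $n_u(\partial_jz)$ is the coefficient of the word $x_jx_{i_1}\cdots x_{i_s}$ in $z$. By the Poincar\'e--Birkhoff--Witt theorem, $L\otimes R$ is a summand of the tensor algebra. So for any $R$-module $\Pi$,
\begin{equation}\label{Eq:PBW}
\text{an element of }L_k\otimes\Pi\text{ killed by all the maps }n_u\partial_j\otimes1\text{ is zero.}
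\end{equation}

\begin{lemma}\label{L:Constraints}
Let $d<p$ be odd, and let $x\in(\pi_{p-d}\cL_d(m))^\circ$.
\begin{itemize}
\item[(a)] If $d=1$ and $\lambda(x)\in F_k^m$, then the leading term $\xi$ of $\lambda(x)$ lies in $D_k\otimes\Pi_p(ka)$.
\item[(b)] If $\Phi(x)=\mu(\theta)$, where $\theta\in F_k$ has leading term $\bar\theta$, then $(1\otimes E^{d-1})\bar\theta\in L_k\otimes\im E^a$.
\end{itemize}
\end{lemma}

\begin{proof}
View $x$ as a framed class. Let $\kappa_j$ double the $j$-th component, labeling the new copy $0$. Let $y_j$ be $\kappa_jx$ minus the result of adding a trivial component $0$ to $x$. Deleting component $0$ kills $y_j$, so it comes from the fiber $\cF_d(B_0,Y)$ of that restriction. Its $0$-th component is a trivial family of framed knots, because $x=x^\circ$. Its core represents $\lambda_j(x)\in\pi_pY$. By \eqref{Eq:Cable},
\[
\lambda_i(y_j)=\kappa_{j*}\lambda_i(x)-\lambda_i(x)\quad\text{for }i\geq1.
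\]
On Lie elements, the part of $\kappa_{j*}$ that is linear in $x_0$ is $\partial_j$.

In case (b), we have $\lambda_j(x)=0$ and $\Phi(y_j)=\mu(\kappa_{j*}\theta-\theta)$. By Lemma \ref{L:Key}(b) and \eqref{Eq:Coord}, each $(n_u\partial_j\otimes E^{d-1})\bar\theta$ is an $a$-fold suspension. Now apply \eqref{Eq:PBW} with $\Pi=\operatorname{coker}E^a$.

In case (a), write $\lambda_j(x)=\sum_zz\circ\alpha_z$, where $z\in\cZ$ has length at least $k$. Let $b:=\sum_zb_z\circ\alpha_z$, a braid in which only strand $0$ moves. By Lemma \ref{L:Braid}, $\lambda(b)$ has a leading term $\eta=(\eta_0,\dots,\eta_m)$ of length $k$ with $\br\eta=0$, and $\eta_0$ becomes $\xi_j$ when $x_0=0$.

Lemma \ref{L:Key}(a) applies to $y_j-b$. It says that for $i\geq1$, the part of $\eta_i$ linear in $x_0$ is $\partial_j\xi_i$. The part of the equation $\br\eta=0$ that is linear in $x_0$ therefore reads
\[
0=[\xi_j,x_0]+\sum_{i=1}^m[\partial_j\xi_i,x_i]=\partial_j(\br\xi).
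\]
This holds for all $j$, so $\br\xi=0$ by \eqref{Eq:PBW}. Since $\xi=\xi^\circ$ and $\br\otimes R$ is split surjective, $\xi\in D_k\otimes\Pi_p(ka)$.
\end{proof}

\begin{proposition}\label{P:Links}
The map $\xi\mapsto G(\beta_*\xi)^\circ$ is an isomorphism $\bigoplus_kD_k\otimes\Pi_p(ka)\to\Gr_1^\circ$.
\end{proposition}

\begin{proof}
It is injective by \eqref{Eq:Beta}. Let $x\in(\pi_{p-1}\cL_1(m))^\circ$. If $\lambda(x)\in F_k^m$, then by Lemma \ref{L:Constraints}(a) and \eqref{Eq:Beta}, subtracting some $(\beta_*\xi)^\circ$ from $x$ moves its longitudes into $F_{k+1}^m$. After finitely many steps, $\lambda(x)=0$. It remains to show that then $Gx=0$.

We have $\Phi(x)=\mu(\theta)$ with $\theta=\theta^\circ\in F_2$. Suppose $\theta\in F_{k+1}$ for some $k\geq1$. By Lemma \ref{L:Constraints}(b), its leading term lies in the image of $\br\otimes E^a$. By Lemma \ref{L:Leading}(b), we can subtract an element of $\im w=\ker\mu$ so that $\theta\in F_{k+2}$. Eventually $\theta=0$. So $\Phi(Gx)=0$, and $Gx=0$ by Proposition \ref{P:Class}.
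\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
Since $\Gr_d\subset\Gr_{d+1}$, we may assume that $d$ is odd. Write $a=2h$. By Gray \cite{Gra}, in infinitely many positive stems there is a class $\alpha\in\pi_*S^{4h+1}$ whose stable suspension has order $\ell^{2h}$. Take such a stem large, and define $p$ by $\alpha\in\pi_{p+a+1}S^{4h+1}$. By Proposition \ref{P:Class}, there is a link $x=x^\circ$ with $\Phi(x)=\mu([x_1,x_2]\circ\alpha)$.

Suppose $nx\in\Gr_d$ for an integer $n$. Then $nx$ is the graph of a class in $(\pi_{p-d}\cL_d(2))^\circ$. By Lemma \ref{L:Constraints}(b), $nE^{d-1}\alpha$ desuspends to $S^{2h+d}$. By Cohen, Moore, and Neisendorfer \cite{CMN}, the $\ell$-primary homotopy of that sphere in positive stems is killed by $\ell^{h+(d-1)/2}$. Comparing stable orders shows that $\ell^{h-(d-1)/2}$ divides $n$.
\end{proof}

\subsection{Knots}\label{S:Knots}

The Artin map does not classify knots. We will instead compare two reasons why the Artin invariant of a suspended knot vanishes, and we will show by cabling that their difference can be made zero.

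\begin{proposition}\label{P:Knots}
For even $q$, the map $G:\pi_{p-1}\cL_1(1)\otimes R\to\pi_0\cL_p(1)\otimes R$ is zero.
\end{proposition}

\begin{proof}
\textbf{Suspended knots are braids.} Let $I\subset\R$ be a compact interval centered at $0$. For a framed knot $f(b,s)=(u(b,s),\tau(b,s))$ in $\cF_1(B,\R^q)$, define $\Sigma f\in\cF_1(B\x I,\R^{q+1})$ by $(b,t,s)\mapsto(u,t,\tau)$. We deform it first through the embeddings
\[
(b,t,s)\mapsto(u,\ t+c(s-\tau),\ \tau),\qquad0\leq c\leq1.
\]
We then conjugate the result by the shears $(y,t,s)\mapsto(y,t,s+ct)$, for $0\leq c\leq1$. The final embedding preserves the last coordinate, so it is a framed $1$-strand braid. We call this deformation the \emph{shear homotopy}. It moves the $t$-coordinate by at most $\max|s-\tau|$, however long $I$ is. If $f$ is itself a braid, then it is a homotopy through braids.

We obtain a map from $\cF_1(1)$ to the space of framed $1$-strand braids, which is equivalent to $\Omega O(q+1)$. Let $\cH$ be its homotopy fiber. A class in $\pi_{p-1}\cH$ is a family $f$ together with a nullhomotopy $T$ of $\Sigma f$, where $T$ consists of the shear homotopy followed by a homotopy through braids.

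Every class in $\pi_{p-1}\cL_1(1)$ lifts to $\cH$. Indeed, its unit tangent map is zero in $\pi_pS^q$ \cite[Proposition 5.17]{Sin}, so it can be framed. The derivative of the resulting braid in the $t$-direction is the tangent vector of the knot, up to a fixed orthogonal map. So the class of the braid in $\pi_pO(q+1)$ comes from $\pi_pO(q)$, and a change of framing removes it.

\textbf{Normalizing the framing.} Choose a compactly supported function $\chi:\R\to[0,1]$ that equals $1$ on $I$. For $\phi\in\cA(B,\R^q)$, put
\[
\Sigma_\chi\phi(y,t):=\big(\chi(t)\phi(y)+(1-\chi(t))y,\ t\big).
\]
This realizes the map $\Sigma$ of Section \ref{S:Obstruction} for $m=0$ and $d=1$. The same formula turns a retraction for $f$ into one for $\Sigma f$. We may thus regard $\Phi(T)$ as a nullhomotopy of $\Sigma_\chi\Phi(f)$.

Every $\Sigma_\chi\phi$ fixes the ray in the $t$-direction above the center of $B$. Restricting $\Phi(T)$ to this ray gives a class $\lambda'(f,T)\in\pi_{p+1}S^q$. We also have the longitude $\lambda(f)\in\pi_pS^{q-1}$.

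Each $\gamma\in\pi_{p+1}S^q=\pi_{p+1}(O(q+1),O(q))$ defines a class $e_\gamma\in\pi_{p-1}\cH$ whose core is the standard knot. It satisfies $\lambda'(e_\gamma)=\pm\gamma$ and $\lambda(e_\gamma)=\pm\partial\gamma$, where $\partial$ is the connecting map of the unit tangent bundle of $S^q$. Since $q$ is even and $2$ is inverted, $\partial$ is onto, and its kernel is the summand $[\one,\one]\circ\pi_{p+1}S^{2q-1}$ of \eqref{Eq:Serre}. After subtracting some $e_\gamma$, we may therefore assume that $\lambda(f)=0$.

Then $\Phi(f)=\mu(\theta)$ for some $\theta$. By \eqref{Eq:SigmaFormulas}, $\mu(E\theta)=\pm\Phi(\Sigma f)=0$, so $E\theta\in[\pi_*S^q,\one]$. By \eqref{Eq:BB}, this subgroup lies in the second summand of \eqref{Eq:Serre}. Hence $\theta=0$ and $\Phi(f)=0$.

Choose a nullhomotopy $\phi_s$ of $\Phi(f)$. The two nullhomotopies $\Phi(T)$ and $\Sigma_\chi\phi_s$ differ by a class
\[
\zeta\in\pi_p\cA(B\x I,\R^{q+1}),\qquad\text{with }\lambda(\zeta)=\lambda'(f,T).
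\]

\textbf{The cable of $\zeta$ is a braid.} Take $I$ very long. Let $\kappa$ be the cabling that restricts to $B\x I_+\sqcup B\x I_-$, where $I_\pm$ are short intervals at the two ends of $I$. Throughout the shear homotopy, the two components of $\kappa\Sigma f$ stay on opposite sides of the hyperplane $t=0$. Each of the two resulting $1$-strand braids can be contracted through braids on its own side. This gives a nullhomotopy $T'$ of $\kappa\Sigma f$ through split links. It begins with the same shear homotopy as $\kappa T$, so the two differ by a family of framed $2$-strand braids.

Deform $\chi$ linearly to a function that equals $1$ on $I_\pm$ and vanishes near $0$. This deforms $\kappa\Sigma_\chi\phi_s$ to a family of maps that preserve both half-spaces and are the identity near $t=0$. It deforms the retractions for $\kappa\Sigma f$ to ones that are split in the same sense, and these extend to split retractions along $T'$. The difference of $\Phi(T')$ and $\kappa\Sigma_\chi\phi_s$ is thus a sum of two classes, each supported near one component, and $(-)^\circ$ kills it. We conclude that
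\begin{equation}\label{Eq:CableIsBraid}
(\kappa\zeta)^\circ=\Phi(b)\quad\text{for some }b\in\pi_{p+1}\Conf(2,\R^{q+1})=\pi_{p+1}S^q.
\end{equation}

\textbf{Killing $\zeta$.} Project each longitude in \eqref{Eq:CableIsBraid} to the meridian of the other component. On the left, we get $\lambda(\zeta)$ both times, by \eqref{Eq:Cable}. On the right, we get $b$ and $(-\one)\circ b$, because the antipodal map of $S^q$ has degree $-1$. So $\lambda(\zeta)=b$ is fixed by composition with $-\one$. That operation acts by $-1$ and $+1$ on the two summands of \eqref{Eq:Serre}. Hence $\lambda(\zeta)$ lies in the second summand, which is $\ker\partial$.

We can therefore subtract another $e_\gamma$ so that both $\lambda(f)$ and $\lambda'(f,T)$ vanish. Repeat the construction for this new pair. Now $b=0$, and
\[
\zeta=\mu(\theta),\qquad\theta=E\theta_1+[\one,\one]\circ\theta_2\in\pi_{p+q+1}S^q.
\]
By \eqref{Eq:Cable} and \eqref{Eq:CableIsBraid}, $(\kappa_*\theta)^\circ\in\im w$. Since $\kappa_*\one=x_++x_-$, the coordinate of this class at $[x_+,x_-]$ is $2\theta_2$. Lemma \ref{L:Leading}(b), for generators of degree $q-1$, shows that $\theta_2$ desuspends to $S^q$. By \eqref{Eq:Serre}, $\theta_2=E^q\alpha$ for some $\alpha$. Then $[\one,\one]\circ\theta_2=\pm[E\alpha,\one]$ lies in $\im w$. Thus $\zeta=\mu(E\theta_1)=\pm\Sigma\mu(\theta_1)$. Changing $\phi_s$ by $\pm\mu(\theta_1)$ makes $\zeta=0$.

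\textbf{Conclusion.} As in Appendix \ref{S:App}, $\phi_s$ determines a homotopy equivalence $h$ from the exterior of $Gf$ to the standard exterior, with an invariant $\nu(h)\in\pi_{p+1}(G/O)$. Similarly $\Sigma_\chi\phi_s$ determines an equivalence $h'$ for $G\Sigma f$. Near the hyperplane $t=0$, we have $h'=h\x\id$. Using a ray in that hyperplane shows that $\nu(h')=\nu(h)$.

Since $\zeta=0$, the map $h'$ is homotopic rel boundary to the equivalence determined by $\Phi(T)$. The latter is homotopic to the diffeomorphism obtained from $T$ by isotopy extension. So $\nu(h)=0$, and $Gf$ is trivial by Lemma \ref{L:Surgery}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Proposition \ref{P:Knots} gives $\Gr_1=\Gr_1^\circ$. By Proposition \ref{P:Links}, this group has the stated form and is contained in $\Br$. The inclusion $\Br\subset\Gr_1$ always holds. If $m=1$, then every $N_k$ is zero.
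\end{proof}

\subsection{Remaining cases and questions}

We have not determined $\Gr_1$ in odd codimension or at the primes $2$ and $3$. The proof of Lemma \ref{L:Key} uses the injectivity of suspension from an odd sphere and the vanishing of triple Whitehead products on spheres, and at least one of these is unavailable in each of those cases. The statement about knots is false for odd $q$ and at the prime $2$, since the Haefliger trefoil lies in $\Gr_1$ \cite{Bud,Koy}.

The obstructions in Lemma \ref{L:Key} compare $d$ suspensions with $q-2$ suspensions. This suggests the following.

\begin{question}
If $d\geq q-2$, does $\Gr_d$ contain every link with unknotted components, in all dimensions $p$? If not, does this hold for some $d$ that depends only on $q$?
\end{question}

Theorem \ref{T:B} gives a positive answer up to a bounded exponent at each prime. Theorem \ref{T:D} shows that for even $q$, no $d<q-2$ can work.

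\appendix
\section{Classification of links by the Artin map}\label{S:App}

Here all groups are integral. Let $X$ be $D^q$ with the interiors of $B_1,\dots,B_m$ removed, and let $p+q\geq5$. Let $h:C\to X\x D^p$ be a homotopy equivalence of compact smooth manifolds that is a diffeomorphism on the boundary. We write $\nu_j(h)\in\pi_{p+1}(G/O)$ for the restriction of its normal invariant to $\gamma_j\x D^p$.

If $C$ is the exterior of $f\in\cF_p(m)$, then a nullhomotopy of $\Phi(f)$ determines such an $h$. Indeed, it deforms a retraction to a map $C\to X$ that is the projection on all of $\partial C=\partial(X\x D^p)$, and the $D^p$-coordinate extends over $C$.

\begin{lemma}\label{L:Surgery}
Suppose $\nu_j(h)=0$ for all $j$.
\begin{itemize}
\item[(a)] After connected sum of $C$ with a homotopy sphere, $h$ is homotopic rel boundary to a diffeomorphism.
\item[(b)] If $h$ comes from a nullhomotopy of $\Phi(f)$, then $f$ is trivial in $\pi_0\cF_p(m)$.
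\end{itemize}
\end{lemma}

\begin{proof}
We use the simply connected surgery exact sequence \cite[Chapter 10]{Wal}. Relative to its boundary, $X\x D^p$ consists of the cells $\gamma_j\x D^p$ and one top cell. So the normal invariant of $h$ comes from $\pi_{p+q}(G/O)$. Its surgery obstruction is zero, so it is the normal invariant of a homotopy sphere. The group $L_{p+q+1}(\Z)$ also acts by connected sum with homotopy spheres. This gives (a).

For (b), glue the tubes back in. Both sides become $D^{p+q}$, so the homotopy sphere is standard. We obtain a diffeomorphism of $D^{p+q}$, fixed on the boundary, that carries the standard framed link to $f$. Any such diffeomorphism is isotopic rel boundary to one supported in a small ball that misses the standard link.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Class}]
Suppose $f$ has trivial framed components and $\Phi(f)=0$, and choose $h$ as above. Fill in all tubes but the $j$-th, shrink the result near $B_j$, and reinsert trivial components. This gives an equivalence $h_j$ for the trivial link $\epsilon_jf$, with $\nu_j(h_j)=\nu_j(h)$ and $\nu_i(h_j)=0$ for $i\neq j$. The invariants $\nu_i$ add under stacking and change sign under reflection in a coordinate of $D^p$. Stacking $f$ with the reflections of all the $\epsilon_jf$ therefore kills them, without changing the class of $f$. By Lemma \ref{L:Surgery}(b), $f$ is trivial.

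Now let $p+q\geq6$ and $\phi\in(\pi_{p-1}\cA(m))^\circ$. View $\phi$ as a self-equivalence of $X\x D^{p-1}$ rel boundary. Each $\nu_j(\phi)$ can be computed after filling in the other tubes, so it is zero. By Lemma \ref{L:Surgery}(a), $\phi$ is homotopic to a diffeomorphism $g$, since filling in the tubes again shows that the homotopy sphere is standard.

Extend $g$ by the identity to $D^q\x D^{p-1}$. After modifying it in a small ball, which does not affect the homotopy class of $\phi$, there is an isotopy $g_\tau$ from the identity to $g$. The trace of $g_\tau^{-1}$ on $B\x D^{p-1}$ is a framed link $f$. The $D^q$-coordinate of $g_\tau$ is a retraction for $f$, so $\Phi(f)=\phi$. Hence $\Phi(f^\circ)=\phi$.
\end{proof}

\end{document}
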